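\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{result}{Result}
\DeclareMathOperator{\erfc}{erfc}
\begin{document}
\title{Kovacs effect in solvable model glasses: exact shape, sign and time dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kovacs protocol is analysed beyond linear response in the harmonic oscillator-spherical spin model, where it had been studied numerically and through a long-time approximation. For all parameters and any preparation, the hump is proved to have a fixed sign and exactly one extremum. Below an explicit initial temperature $T^*$ the hump is always normal and deepens strictly with the temperature jump. This threshold is sharp: above it the model also has an anomalous Kovacs effect. On approaching the Kauzmann temperature, the whole curve is obtained in closed form, with no adjustable parameters. The hump builds up as a power of time if the Vogel-Fulcher exponent is $\gamma\le1$, and through a delayed avalanche if $\gamma>1$.
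\end{abstract}

\section{Introduction}

A glass whose volume, pressure and temperature all have equilibrium values need not be in equilibrium. In Kovacs' experiment \cite{kovacs} the volume of such a sample drifts away and later comes back, drawing a hump. Typically the hump has a single extremum and is directed against the preceding relaxation. It grows, and comes earlier, when the last temperature jump is made larger.

These properties are well understood for linear dynamics. Prados and Brey \cite{PB} derived them for the energy of a master equation with detailed balance, in linear response. Recent work classifies normal, anomalous and oscillating humps of linear generalized Langevin equations \cite{DD} and finds the largest one \cite{DLMD}. For finite jumps there are calculations in domain growth and trap models \cite{bertin}, in the Ising chain \cite{GL} and in a three-state system \cite{PG}. Humps of the opposite, anomalous, sign occur in driven granular gases \cite{PT,PP}.

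The closest earlier work is that of Aquino, Leuzzi and Nieuwenhuizen \cite{ALN1,ALN2} on the harmonic oscillator-spherical spin (HOSS) model \cite{LN}, a fragile glass with nonlinear equations of motion. They found the hump numerically and related its initial direction to the second moment of the oscillators at the switch. They stated, without proof, that it is normal near the Kauzmann temperature $T_k$, and they described it there by joining two approximations.

Here we treat the full equations. We prove that the hump always has exactly one extremum, locate the onset of an anomalous effect not found in \cite{ALN1,ALN2}, and establish the growth of the hump with the jump at finite amplitude. Near $T_k$ we obtain the asymptotically exact curve. It contains two leading-order terms absent from the earlier approximation, and one of them changes the nature of the hump when $\gamma>1$.

Section 2 fixes the protocol and Section 3 puts the dynamics in a convenient form. Section 4 contains the results valid for arbitrary jumps and Section 5 the solution near $T_k$. Conclusions follow, and two technical facts are proved in the Appendix.

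\section{Kovacs protocol}

The observable is the ``magnetization'' $M_1$ defined below. We take $T_i>T_f>T_k$ and $0<T_l<T_f$, so that $T_l$ may also lie below $T_k$.
\begin{description}
\item[1$^{st}$ step] The initial state is the equilibrium state at $T_i$.
\item[2$^{nd}$ step] From $t=0$ the system ages at $T_l$, until the time $t_a$ at which $M_1$ equals its equilibrium value at $T_f$.
\item[3$^{rd}$ step] For $t>t_a$ the bath is held at $T_f$.
\end{description}
In this model $M_1$ increases during aging. A \emph{normal} hump is therefore a minimum and an \emph{anomalous} one is a maximum. The time of the extremum is called $t_K$.

\section{The Harmonic Oscillator-Spherical Spin Model}

Slow oscillators $x_i$ are coupled to fast spins $S_i$, with $\sum_iS_i^2=N$, through
\begin{equation}
\mathcal H=\sum_{i=1}^N\Big(\frac K2x_i^2-Hx_i-Jx_iS_i-LS_i\Big),\qquad K>0 .
\end{equation}
We assume that $J$ and $h=H+KL/J$ are nonzero. By changing the signs of the variables, both can be taken positive. From the moments $M_n=N^{-1}\sum_ix_i^n$, $n=1,2$, we form
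\[
m=M_1+L/J,\qquad v=M_2-M_1^2,\qquad q=m^2+v .
\]
Integrating out the spins \cite{LN} gives, up to a constant, the effective energy per oscillator
\begin{equation}
E=\Phi(q)-hm,\qquad \Phi=\frac{Kq}2-w+\frac T2\ln\Big(w+\frac T2\Big),\qquad w=\sqrt{J^2q+T^2/4}.
\end{equation}
One has $\partial_q\Phi=\kappa/2$, where $\kappa=K-\lambda$ is the spring constant called $K_T$ in \cite{ALN1} and $\lambda=J^2/(w+T/2)$. The function $\kappa$ is concave in $q$, and
\begin{equation}\label{lam}
q\lambda^2+T\lambda=J^2,\qquad 2w=2\lambda q+T,\qquad c\equiv\partial_q\kappa=\frac{\lambda^2}{2w},\qquad\partial_T\kappa=\frac{\lambda}{2w}.
\end{equation}

\subsection{Strong and fragile glasses}

All oscillators are moved in parallel, by Gaussian steps of variance $\sigma^2/N$, with the Metropolis rule. The configurations obey $v>M_0$, and
\begin{equation}
\sigma^2=8v\,\Gamma(v),\qquad\Gamma(v)=\Big(\frac B{v-M_0}\Big)^\gamma,\qquad B,\gamma>0 .
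\end{equation}
The strong glass has $M_0=0$, $\gamma=1$. The fragile glass has $M_0>0$, and \cite{ALN1} uses $B=1$. Define
\[
u=h-\kappa m,\quad\mu=\frac u\kappa,\quad\tilde T=\kappa(v+\mu^2),\quad\alpha^2=\frac{v\,\Gamma}{v+\mu^2},\quad r=\frac{2\tilde T}T-1,\quad\varphi(\zeta)=\frac{e^{-\zeta^2}}{\erfc\zeta}.
\]
For $N\to\infty$ the equations of motion \cite{LN,ALN1}, which are our starting point, read
\begin{gather}
\dot m=\mu f,\qquad\dot v=2I/\kappa+2\mu^2f,\label{orig}\\
f=\kappa b,\qquad b=\frac{\sigma^2e^{-\alpha^2}}{2T\varphi(\alpha r)},\qquad I=\frac{\sigma^2\kappa}4\erfc\alpha+\Big(\frac T2-\tilde T\Big)f .\label{rate}
\end{gather}

\subsection{Material time}

The error functions can be gathered in one quantity,
\begin{equation}\label{theta}
\theta=\frac{\varphi(\alpha r)-\varphi(\alpha)}{(r-1)\varphi(\alpha)},\qquad\theta_0(\alpha)\equiv\theta|_{r=1}=\frac{2\alpha\varphi(\alpha)}{\sqrt\pi}-2\alpha^2,
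\end{equation}
in terms of which $I=-(1-\theta)(\tilde T-T)f$. As shown in the Appendix, $\theta$ is smooth and
\begin{equation}\label{thb}
0<\theta<1,\qquad 1-\theta\le1-\theta_0(\alpha)<\alpha^{-2}\quad\text{for }r\ge1 .
\end{equation}
We use a material time $ds=b\,dt$, an idea going back to Narayanaswamy \cite{nara}, and denote $d/ds$ by a prime. Equations (\ref{orig}) become
\begin{equation}\label{flow}
m'=u,\qquad v'=-2(1-\theta)(\kappa v-T)+2\theta u^2/\kappa .
\end{equation}
At fixed $T$ they imply
\begin{gather}
u'=-\Lambda u-mc\,v',\qquad\Lambda=\kappa+2m^2c,\label{udot}\\
E'=-(1-\theta)\,\kappa\,(\tilde T-T),\label{Edot}\\
\Big(E-\frac T2\ln v\Big)'=-(1-\theta)\Big[u^2+\frac{(\kappa v-T)^2}v\Big]-\frac{\theta Tu^2}{\kappa v}.\label{Fdot}
\end{gather}

\subsection{Equilibrium and relaxation}

Put $p=Km-h$, so that $u=\lambda m-p$. A stationary point has $u=0$ and $\kappa v=T$. Then $\lambda=p/m$ and $\kappa=h/m$, and (\ref{lam}) gives
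\begin{equation}\label{eq}
v=V(m)\equiv\frac{m(J^2-p^2)}{Kp},\qquad T=\frac{h(J^2-p^2)}{Kp},\qquad0<p<J .
\end{equation}
There is one such point for each $T>0$. We mark its coordinates by a bar, or by a subscript $i,l,f$ at the three temperatures of the protocol. The slope of the \emph{equilibrium line} $v=V(m)$ is
\begin{equation}\label{psi}
\frac{dV}{dm}=-\psi\,m\Big(1+\frac{J^2}{p^2}\Big),\qquad\psi=1-\frac{p\,(J^2-p^2)}{(p+h)(J^2+p^2)}\in(0,1).
\end{equation}
Thus $\bar m$ decreases with $T$ while $\bar v$ increases from $0$ to $\infty$. The Kauzmann temperature is defined by $\bar v(T_k)=M_0$. Below it, barred quantities still refer to (\ref{eq}).

We work in the domain $\Omega=\{m>0,\ q>J^2/K^2,\ v>M_0\}$, where $\kappa>0$. It contains the equilibrium states with $T>T_k$, since $\bar q=\bar m(J^2+\bar ph)/(K\bar p)>J^2/K^2$. The following observation will be used repeatedly.

\medskip\noindent
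(N) \emph{At a point with $u=0$ and $m<\bar m$, one has $v>\bar v$, $\kappa v>T$, $E>\bar E$ and $u'>0$. If $m>\bar m$, all four inequalities are reversed.}
\medskip

\noindent
Indeed, $\kappa=h/m>\bar\kappa$ gives $q>\bar q$, and hence the first three. Then $v'<0$ by (\ref{flow}), and $u'>0$ by (\ref{udot}).

We now check that \emph{for $T>T_k$ every orbit stays in $\Omega$ and converges to equilibrium}. It is bounded by (\ref{Fdot}). It cannot reach $m=0$, where $m'=h$. Nor can it reach $q=J^2/K^2$. There $\lambda q=w-T/2>Kq-T/2$, so $\kappa q<T/2$ and
\[
q'=2hm+T\big[1+\varphi(\alpha r)/\varphi(\alpha)\big]-2\kappa q>0 .
\]
Finally, $v'>0$ in a layer next to $v=M_0$. Otherwise there would be a bounded sequence of states with $v\to M_0$ and $v'\le0$, and so with $\kappa v\ge T$. This is impossible if $M_0=0$. If $M_0>0$, then $\alpha\to\infty$, so $\theta\to1$ by (\ref{thb}), which forces $u\to0$. A limit point has $u=0$, $v=M_0$ and $\kappa v\ge T$, and (N) gives $M_0\ge\bar v$, a contradiction. Hence $b$ stays between positive constants, and convergence follows from (\ref{Fdot}) by LaSalle's principle.

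In step 2 we have $u>0$ initially, because $\partial_T\kappa>0$. By (N), $u$ stays positive while $m\le m_f<m_l$. The layer argument applies in this range for any $T_l$, since $m\le m_f$ and $v=M_0$ imply $u>0$. If $m$ never reached $m_f$, it would therefore converge to $m_l$, which is absurd. So $t_a$ is finite and $m$ increases strictly up to it.

\section{Kovacs effect in the HOSS model}

\subsection{Shape of the hump}

Write $v_a=v(t_a)$. That $v_a-v_f$ fixes the \emph{initial} direction of the hump was noticed in \cite{ALN1}. In fact it decides the whole shape.

\begin{result}
Let the state at $t_a$ be any point $(m_f,v_a)\in\Omega$, however prepared. If $v_a>v_f$, then $m$ decreases strictly to a minimum and then increases strictly towards $m_f$. If $v_a<v_f$, it increases strictly to a maximum and then decreases strictly towards $m_f$. If $v_a=v_f$ there is no hump.
\end{result}

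\begin{proof}
Since $m\to m_f$, it suffices to show that $u$ vanishes only once. The stationary point cannot be reached in finite time, by uniqueness of solutions.

Let $v_a>v_f$, so that initially $u<0$. At the first zero of $u$ we have $m<m_f$, and by (N) the orbit enters the set $\{u>0,\ v>v_f\}$. It cannot leave through $u=0$, where $u'>0$. On the other side, $v=v_f$ and $u>0$, we have $m<m_f$. Hence $\kappa v<T_f$ and $v'>0$, so it cannot leave there either.

Let $v_a<v_f$. At the first zero of $u$ the orbit now enters $\{u<0,\ E<E_f\}$. It cannot leave through $u=0$, where $u'<0$ by (N). Parametrize the level curve $E=E_f$ by $q$. On it $h\,dm=\kappa\,dq/2$, so $m$ and $\kappa$ both increase with $q$, and $u<0$ means $q>q_f$. Since $\tilde T=\kappa q-2hm+h^2/\kappa$,
\[
\frac{d\tilde T}{dq}=c\Big(q-\frac{h^2}{\kappa^2}\Big)>0\qquad\text{for }q>q_f,
\]
because $h/\kappa<m_f$ there. Thus $\tilde T>T_f$ on this side of the set, and $E'<0$ by (\ref{Edot}).
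\end{proof}

Multiple humps and overshoots are thus excluded. This applies also to the field-shift protocol of \cite{ALN2}, with $h>0$.

\subsection{Sign and depth}

By Result 1, the hump is normal when the aging orbit ends above the equilibrium line. That orbit is a graph $v(m)$, with slope
\begin{equation}\label{X}
\frac{dv}{dm}=-2X,\qquad X=(1-\theta)\rho-\theta\mu,\qquad\rho\equiv\frac{\kappa v-T}u=m+\frac{J^2}{p\lambda}+\frac{K[v-V(m)]}u .
\end{equation}
The last form follows from $\kappa v-T=Kv+\lambda m^2-J^2/\lambda$. The key fact, proved in the Appendix, is that at a fixed state
\begin{equation}\label{mono}
\partial_TX>0\qquad\text{whenever }0<p<J,\ v\ge V(m),\ u>0 .
\end{equation}
For $T<T_1$, let $R(T_1,T)$ be the value of $2X/|dV/dm|$ at the equilibrium point of $T_1$, with the bath at $T$. By (\ref{psi}), (\ref{X}) and (\ref{mono}),
\begin{equation}\label{R0}
R(T_1,T)<\lim_{T\uparrow T_1}R(T_1,T)=R_0(T_1)\equiv\frac{2\big[1-\theta_0\big(\sqrt{\Gamma(\bar v)}\big)\big]}{\psi(\bar p)}\bigg|_{T_1}.
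\end{equation}
The function $R_0$ tends to $0$ at $T_k$ and to $2$ at infinity. Hence
\begin{equation}
T^*=\inf\{T>T_k:\ R_0(T)>1\}
\end{equation}
satisfies $T_k<T^*<\infty$. We also set $\Delta=(T_f-T_l)/\lambda_f$.

\begin{result}
(i) If $R(T_1,T_l)<1$ for all $T_1\in[T_f,T_i]$, the hump is normal. If $R(T_1,T_l)>1$ for all such $T_1$, it is anomalous.

(ii) For $T_i\le T^*$ every hump is normal. In this range its depth increases strictly when $T_l$ is lowered or $T_i$ is raised.

(iii) There are anomalous humps with $T_i$ arbitrarily close to $T^*$.

(iv) Every normal hump has depth smaller than $m_fc_f\Delta/\kappa_f$, whatever $T_i$, $B$ and $\gamma$.
\end{result}

\begin{proof}
(i) The difference $v(m)-V(m)$ vanishes at $m_i$. At each of its zeros its derivative is $|dV/dm|(1-R)$. If $1-R$ has a fixed sign, the difference has that sign on $(m_i,m_f]$.

(ii) Normality follows from (i) and (\ref{R0}). Two aging orbits with the same $T_i$ both lie above the equilibrium line. Wherever they meet, the colder one has the larger slope $dv/dm$, by (\ref{mono}). It therefore ends at a larger $v_a$. An orbit with higher $T_i$ passes above the starting point of one with lower $T_i$ and the same $T_l$. The two cannot cross, so it too ends at a larger $v_a$.

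It remains to see that the depth increases with $v_a$. In step 3 the descending arcs are graphs over $m$, lying above the curve $u=0$ and ending on it. They cannot meet, so the higher arc ends at a smaller $m$.

(iii) Choose $T_i$ near $T^*$ with $R_0(T_i)>1$. By continuity, the second condition in (i) holds for $T_l$ close to $T_i$.

(iv) Just before the switch $u>0$, that is, $\lambda>\lambda_f$. Then (\ref{lam}) gives $q(t_a)\lambda_f^2+T_l\lambda_f<J^2=q_f\lambda_f^2+T_f\lambda_f$, or
\begin{equation}\label{va}
v_a-v_f<\Delta .
\end{equation}
During the descent $\kappa>h/m\ge\kappa_f$, so $v>v_f$ and $\tilde T>T_f$. Both $E$ and $m$ decrease, and therefore so does $q$. At the minimum $m=h/\kappa$, and concavity gives $\kappa<\kappa_f+c_f\Delta$. Hence $m>m_f(1-c_f\Delta/\kappa_f)$.
\end{proof}

As an example take the parameters of \cite{ALN1}: $K=J=1$, $H=L=0.1$, $M_0=5$ and $\gamma=1$, for which $T_k=4.00248$. Inserting tabulated values of $\erfc$ in (\ref{R0}) places $T^*$ between $5.4$ and $5.5$.

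The origin of the threshold is visible in (\ref{flow}). With small Monte Carlo steps, $\theta\approx0$, the variance relaxes twice as fast as the mean and is already too cold at the switch. With large steps, $\theta\approx1$, it lags behind and is still too hot. There is no conflict with \cite{PB}, whose theorem concerns the energy.

\subsection{High temperatures}

The border between the two effects has a simple limiting form at finite jump ratios.

\begin{result}
Fix the ratios of the three temperatures. When they are all sufficiently large, the hump is anomalous if
\begin{equation}\label{hot}
\frac1{T_l}<\frac1{T_i}+\frac1{T_f},
\end{equation}
and it is normal if the opposite strict inequality holds.
\end{result}

\begin{proof}
Put $T=\hat T/\epsilon$, $\hat p=Kp/(\epsilon J^2h)$ and $\hat v=\epsilon Kv$, and let $\epsilon\to0$. Uniformly on compact sets of positive $\hat p,\hat v$, we have $\lambda=\epsilon J^2/\hat T+O(\epsilon^2)$ and $u=O(\epsilon)$. Also $\alpha\to0$ with $r$ bounded, so $\theta\to0$. The orbits thus converge to those of
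\[
\hat p'=K(1/\hat T-\hat p),\qquad\hat v'=2K(\hat T-\hat v).
\]
In the limit, the condition $\hat p=1/\hat T_f$ is met transversally when $e^{-Ks}=\hat T_i(\hat T_f-\hat T_l)/[\hat T_f(\hat T_i-\hat T_l)]$. At that time
\[
\hat v_a-\hat v_f=\frac{(\hat T_f-\hat T_l)(\hat T_i-\hat T_f)}{\hat T_f^2(\hat T_i-\hat T_l)}\big[\hat T_i\hat T_f-\hat T_l(\hat T_i+\hat T_f)\big].
\]
Result 1 concludes the proof.
\end{proof}

Since $v_a$ depends continuously on the temperatures, every path from a normal to an anomalous protocol contains one with $v_a=v_f$. That protocol brings the system exactly to equilibrium at the finite time $t_a$.

\section{Analytical solution in the long-time regime}

We now take $M_0>0$ and let $\delta=v_f-M_0\to0$, which means $T_f\to T_k$. The ratio $\Delta/\delta$ stays in a compact subset of $(0,\infty)$, and $T_i$ is arbitrary above a fixed temperature larger than $T_k$. The sign $\simeq$ means that the ratio of the two sides tends to one. Positive constants $C$ may change from line to line, and $\eta=\delta^{\min(\gamma,1)}$, $\ell=\ln(1/\delta)$.

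\subsection{Auxiliary variables}

From now on $\Lambda$ denotes its value at the final equilibrium. Define
\begin{gather}
\chi=\frac{m_fc_f}\Lambda,\qquad\omega=\frac{2\kappa_f(\Lambda+c_fv_f)}{\Lambda^2},\qquad v_0=v_f+\Delta,\qquad\Gamma_0=\Gamma(v_0),\notag\\
A_0=\frac{\gamma\omega\Delta}{\delta+\Delta},\qquad A_1=\frac{4\gamma v_f\chi^2\Delta}{\delta+\Delta},\qquad A_2=\frac{\gamma\Gamma_0\Lambda\chi^2\Delta^2}{\kappa_f(\delta+\Delta)},\label{coef}\\
\tau=\frac1{\Lambda b_0}\exp\Big[\gamma\omega\,\frac{v_0-v_l}{\delta+\Delta}\Big],\notag
\end{gather}
where $b_0$ is the rate $b$ of (\ref{rate}) at $m=m_f$, $v=v_0$, $T=T_f$. All these are explicit through (\ref{eq}), and none depends on $T_i$. The coefficients $A_0$ and $A_1$ are of order one, while $A_2$ is of order $\delta^{1-\gamma}$.

\begin{result}
For small $\delta$ the hump is normal. Uniformly for $t_a<t\le t_K$, it is given parametrically by
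\begin{equation}\label{main}
m-m_f\simeq-\chi\Delta\,z,\qquad t-t_a\simeq\tau\int_0^z\frac{e^{A_1x-A_2x(2-x)}}{(1-x)^{1+A_0}}\,dx,
\end{equation}
where $0<z\le z_K$ and $1-z_K\simeq\omega/\Gamma_0$. The depth is $\simeq\chi\Delta$, and
\begin{equation}\label{tK}
t_K-t_a\simeq\begin{cases}\tau A_0^{-1}e^{A_1-A_2}(\Gamma_0/\omega)^{A_0},&\gamma\le1,\\[2pt] \tau/(2A_2),&\gamma>1 .\end{cases}
\end{equation}
At fixed $\Delta/\delta$ and fixed $\xi=\ln(t-t_a)/\Gamma(v_f)$, with $\xi_0=[\delta/(\delta+\Delta)]^\gamma$,
\begin{equation}\label{tail}
\frac{m-m_f}{\chi\delta}\to\begin{cases}1-\xi^{-1/\gamma},&\xi_0<\xi<1,\\0,&\xi<\xi_0\ \text{ or }\ \xi\ge1 .\end{cases}
\end{equation}
\end{result}

The proof occupies the next three subsections. It uses a local form of the dynamics, valid when the state and $T$ are within $O(\delta)$ of the final equilibrium and $v-M_0\ge\delta/2$. Expanding in the variables $(u,v)$ gives
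\[
\kappa v-T=\tfrac12\omega\Lambda(v-\bar v)-2v_f\chi u+O(\delta^2).
\]
Equation (\ref{large}) of the Appendix gives $1-\theta=\Gamma^{-1}[1+O(\eta)]$. Therefore
\begin{align}
v'&=-\frac{\omega\Lambda(v-\bar v)-4v_f\chi u+O(\eta\delta)}{\Gamma(v)}+\frac{2u^2}{\kappa_f}[1+O(\eta)],\label{locv}\\
u'&=-[\Lambda+O(\delta)]\,u-[\Lambda\chi+O(\delta)]\,v' .\label{locu}
\end{align}

\subsection{The state at the switch}

Let $y=v-M_0+\delta$. During aging $h/K<m\le m_f$ and $0<u<h$, the function $\kappa$ lies between positive constants, and $c$ is bounded. Since $m\le m_f$ and $T_f-T_l=O(\delta)$, we also have $\kappa v-T_l\le Cy$. When $\kappa v>T_l$, (\ref{thb}) gives $1-\theta\le Cy^\gamma$. Equations (\ref{flow}) and (\ref{udot}) then yield
\begin{equation}
(y^{-\gamma})'\le C,\qquad u'\le-u/C+Cy^{1+\gamma},
\end{equation}
with constants independent of $T_i$.

By (\ref{va}), $y(t_a)=O(\delta)$. The first inequality shows that $y\le2y(t_a)$ during a material time $\delta^{-\gamma}/C$ before the switch. Aging lasts at least this long, because $y(0)$ is bounded away from zero. The second inequality then gives $u=O(\delta^{1+\gamma})$ on the later half of this interval. Inserting $\lambda=\lambda_f+u/m_f$ in (\ref{lam}), we find
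\begin{equation}\label{va2}
v_a=v_0-\frac{u(t_a^-)}{m_fc_f}[1+O(\delta)]=v_0-O(\delta^{1+\gamma}).
\end{equation}
In particular $v_a>v_f$, so the hump is normal.

This small correction to $v_0$ changes $e^{-\alpha^2}$ by a finite factor, so we need its value. During the last $\ell^2$ units of material time, (\ref{locv}) gives $v'=O(\delta^{1+\gamma})$. Hence $v=v_0+o(\delta)$ and $v'\simeq-\omega\Lambda(v_0-v_l)/\Gamma_0$ there. Solving (\ref{locu}) over this interval gives $u(t_a^-)\simeq-\chi v'$, and so
\[
v_0-v_a\simeq\omega(v_0-v_l)/\Gamma_0 .
\]
Since $\partial_v\alpha^2\simeq-\gamma\Gamma_0/(\delta+\Delta)$, we obtain $\Lambda\,b(t_a^+)\simeq1/\tau$.

The estimate (\ref{va2}) also proves the statement of \cite{ALN1} on the sign near $T_k$, in a uniform version.

\begin{result}
For $M_0>0$ there is a temperature $T^{**}>T_k$ such that the hump is normal whenever $T_k\le T_l<T_f\le T^{**}$, for every $T_i>T_f$.
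\end{result}

\begin{proof}
By Result 2 we may assume $T_i>T^*$. Take $T_1<T^*$ close to $T_k$ and put $T^{**}=(T_k+T_1)/2$. Apply (\ref{va2}) with $T_1$ in place of $T_f$; it holds uniformly for $T_l\in[T_k,T^{**}]$. The aging orbit is thus above the equilibrium line at $\bar m(T_1)$. It stays above afterwards, since $R<1$ below $T^*$.
\end{proof}

\subsection{Short and intermediate $t-t_a$}

Put $s=0$ at the switch. The proofs of Results 1 and 2(iv) show that $v>v_f$ from then on, and that the state stays within $O(\delta)$ of equilibrium. For the ascent, note that $u>0$ implies $\kappa<h/m<\kappa(t_K)$. So (\ref{locv}) and (\ref{locu}) apply for all $s>0$. They give
\begin{equation}\label{crude}
u'=-[\Lambda+O(\eta)]u+O(\delta^{1+\gamma}),
\end{equation}
and hence $|u|\le C(\delta e^{-\Lambda s/2}+\delta^{1+\gamma})$ and $|v-v_a|\le C(\delta^2+\delta^{1+\gamma}s)$.

Restrict to $\Lambda s\le2\gamma\ell$, and write $\langle1\rangle$ for any factor $1+O(\eta\ell)$. Then $v-v_f=\Delta\langle1\rangle$ and $\Gamma=\Gamma_0\langle1\rangle$. The last term of (\ref{crude}) is therefore $\chi\omega\Lambda^2\Delta\langle1\rangle/\Gamma_0$, and the initial value is $u(0)=-\Lambda\chi\Delta\langle1\rangle$. With $z=1-e^{-\Lambda s}$, the solution is
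\begin{equation}\label{usol}
u=-\Lambda\chi\Delta\Big[(1-z)\langle1\rangle-\frac\omega{\Gamma_0}\,z\langle1\rangle\Big].
\end{equation}
It vanishes at $1-z\simeq\omega/\Gamma_0$, which is inside our range. Integrating (\ref{usol}), and using $s\le C\ell z$, gives the first part of (\ref{main}).

To return to real time, insert (\ref{usol}) in (\ref{locv}):
\[
v'=-\frac{\Lambda\Delta}{\Gamma_0}\big[\omega+4v_f\chi^2(1-z)\big]\langle1\rangle+\frac{2\Lambda^2\chi^2\Delta^2}{\kappa_f}(1-z)^2\langle1\rangle .
\]
From the definition of $\alpha$,
\[
(\alpha^2)'=-\frac{\gamma\Gamma_0}{\delta+\Delta}\,v'\langle1\rangle+O\big(\Gamma_0u^2+\Gamma_0\delta|v'|\big).
\]
The remainder changes the two contributions of $v'$ only by a relative amount $O(\delta)$. Integration gives
\begin{equation}\label{barrier}
\alpha^2(s)-\alpha^2(0)=\big[-A_0\ln(1-z)+A_1z\big]\langle1\rangle-A_2z(2-z)\langle1\rangle .
\end{equation}
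The prefactor of $e^{-\alpha^2}$ in $b$ changes only by $\langle1\rangle$. Consequently
\[
dt\simeq\tau\,e^{\alpha^2(s)-\alpha^2(0)}\,\frac{dz}{1-z}.
\]

If $\gamma\le1$, then $A_2$ is bounded and the error in (\ref{barrier}) is $O(\eta\ell^2)\to0$. This proves the second part of (\ref{main}). At $z=z_K$ the integral is dominated by its upper end, which gives the first line of (\ref{tK}).

If $\gamma>1$, then $A_2\gg\ell$. Both the exact integrand and the one in (\ref{main}) are $\simeq e^{-2A_2x}$ for bounded $A_2x$. Both are at most $Ce^{-A_2x/2}$ up to $z_K$, because $-\ln(1-x)\le C\ell x$ there. The two integrals are therefore $\simeq(1-e^{-2A_2z})/(2A_2)$, uniformly in $z$. This proves (\ref{main}) and (\ref{tK}) in this case too.

\subsection{Intermediate and long $t-t_a$}

For $t>t_K$, (\ref{crude}) gives $0<u\le C\delta^{1+\gamma}$, so that $m-m_f=-\chi(v-v_f)+o(\delta)$. In the variables $Y=(v-M_0)/\delta$ and $\hat s=s/\Gamma(v_f)$, equation (\ref{locv}) becomes
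\[
\frac{dY}{d\hat s}=-\omega\Lambda\,Y^\gamma(Y-1)+o(1).
\]
On bounded intervals of $\hat s$, $Y$ converges to the solution of the limit equation, which decreases strictly from $1+\Delta/\delta$ to $1$. Moreover $\ln(1/b)\simeq\Gamma(v_f)Y^{-\gamma}$. The integral $\int ds/b$ is thus dominated by its upper end, and $\ln(t-t_a)\simeq\Gamma(v_f)Y^{-\gamma}$ for $\hat s>0$.

This is (\ref{tail}) for $\xi_0<\xi<1$. The case $\xi\ge1$ follows because $m$ is monotone after $t_K$. Before $t_K$ we have $\ln(1/b)\simeq\Gamma_0$, so for $\xi<\xi_0$ the elapsed material time tends to zero and $m-m_f=o(\delta)$. The proof of Result 4 is complete. The logarithmic decay in (\ref{tail}) is the aging law of \cite{LN}, already used for the tail in \cite{ALN1}.

\subsection{Power law and avalanche}

In all cases $\ln(t_K-t_a)\simeq[B/(\delta+\Delta)]^\gamma$, so on this scale the extremum comes earlier when the jump is larger. How it is reached depends on $\gamma$.

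For $\gamma\le1$ the limit curve approaches its full depth as a power law,
\[
1-z\propto\big[(t-t_a)/\tau\big]^{-1/A_0},
\]
with an exponent that varies continuously with the protocol. The term $A_2$ disappears for $\gamma<1$ and survives for $\gamma=1$.

For $\gamma>1$, as long as $(t-t_a)/(t_K-t_a)$ stays below a fixed number smaller than one,
\[
z\simeq-\frac1{2A_2}\ln\Big(1-\frac{t-t_a}{t_K-t_a}\Big).
\]
Since $A_2\to\infty$, almost nothing happens until $t_K$. The whole hump then develops in a vanishing fraction of $t_K-t_a$. The reason is that $m$ relaxes at nearly constant energy. This raises $v$, which lowers the barrier $\Gamma$ and speeds up the relaxation further. The value $\gamma=1$ is also a border in simple aging \cite{LN}, where it decides whether an effective field is needed.

The long-time equation of \cite{ALN1,ALN2} amounts to keeping only the term in $v-\bar v$ in (\ref{locv}). This is justified during aging, but after the switch $u$ is of the same order as $v-\bar v$, and the omitted terms produce $A_1$ and $A_2$. Both are proportional to $\chi^2$. In the weak field used in \cite{ALN1}, $\chi\approx2\times10^{-3}$, so they are negligible at the temperatures considered there. When they are dropped, (\ref{main}) reduces to $z=1-[1+A_0(t-t_a)/\tau]^{-1/A_0}$.

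\section{Conclusion}

In the HOSS model the single extremum of the Kovacs hump holds for jumps of any size and for any history. The normal sign, and the growth of the depth with the jump, hold for all protocols starting below $T^*$. Above $T^*$ the same model can show an anomalous effect, without any driving. The two effects are separated by protocols that erase the memory in a finite time. Near $T_k$ the hump is fixed by equilibrium quantities and by the step rule, and it turns from a power law into an avalanche at $\gamma=1$.

Some questions remain. At intermediate temperatures, if $R-1$ changes sign along the aging orbit, we do not have the border between the two signs in closed form, and $T^{**}$ is not explicit. The decrease of the peak time with the jump is established only near $T_k$. Finally, the limit $N\to\infty$ is taken first throughout, as in \cite{LN}; the effect of fluctuations on the avalanche is left open.

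\appendix
\section{}

\paragraph{Properties of $\theta$.}
One has
\[
\frac1{\varphi(\zeta)}=\frac2{\sqrt\pi}\int_0^\infty e^{-x^2-2\zeta x}\,dx .
\]
So $\varphi$ is increasing. It is also convex: up to scaling it is the reciprocal of the Gaussian Mills ratio, whose convexity is a theorem of Sampford \cite{samp} (see also \cite{GU}). By (\ref{theta}), $\theta$ is $\alpha/\varphi(\alpha)$ times the slope of a chord of $\varphi$. Hence it is smooth, positive and nondecreasing in $r$, and $\theta_0(\zeta)=d\ln\varphi/d\ln\zeta$.

Let $\overline{x^2}$ be the second moment of the normalized weight $e^{-x^2-2\zeta x}$ on $x>0$. An integration by parts gives $1-\theta_0=2\overline{x^2}$. For $\zeta>0$, dropping the decreasing factor $e^{-x^2}$ increases this moment, so $0<1-\theta_0<\zeta^{-2}$. In particular $\varphi(\zeta)/\zeta$ is strictly decreasing, which gives $\theta<1$ for $r>0$. For $r\le0$ this follows from $\varphi>0$. Thus (\ref{thb}) holds.

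For large $\zeta$ the same integral gives $1-\theta_0=\zeta^{-2}+O(\zeta^{-4})$. Writing
\[
\theta=\frac1{r-1}\int_1^r\theta_0(\alpha x)\,\frac{\varphi(\alpha x)}{x\varphi(\alpha)}\,dx,
\]
and noting that the last ratio is $1+O(|r-1|\alpha^{-2})$, we obtain for large $\alpha$ and $r$ near $1$
\begin{equation}\label{large}
1-\theta=\alpha^{-2}\big[1+O(|r-1|+\alpha^{-2})\big].
\end{equation}

\paragraph{Proof of (\ref{mono}).}
Under the stated conditions $\rho>0$, so $\kappa v>T$ and $r>1$. When $T$ increases, $\lambda$, $u$ and $\mu$ decrease, and $\rho$ increases by (\ref{X}). The ratio $\kappa/T$ decreases, since
\[
\partial_T\ln\kappa=\frac\lambda{2w\kappa}<\frac1{2q\kappa}<\frac1T .
\]
Put $n=\mu|\partial_T\mu|/(v+\mu^2)$. Then $\partial_T\alpha=n\alpha$ and $\partial_Tr<-2n(1+r)<-nr$. Using $\partial_r\theta\ge0$ and (\ref{theta}),
\[
\partial_T\theta\le n(\alpha\partial_\alpha\theta-r\partial_r\theta)=\frac n{r-1}\Big[r\theta-\theta_0(\alpha)\frac{\varphi(\alpha r)}{\varphi(\alpha)}\Big]<\frac{nr\theta}{r-1}.
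\]
On the other hand $(\rho+\mu)\mu=(\tilde T-T)/\kappa$, so $(\rho+\mu)n=|\partial_T\mu|(r-1)/(r+1)$. Therefore
\[
\partial_TX=(1-\theta)\partial_T\rho+\theta|\partial_T\mu|-(\rho+\mu)\partial_T\theta>\frac{\theta|\partial_T\mu|}{r+1}>0 .
\]

\end{document}
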